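\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Efficient Baranyai Partitions:\\ An Approach Based on Random Dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Baranyai's theorem, the binary words of length $n=mw$ and weight $w$ can be divided into classes, each made up of $m$ words with disjoint supports. For every fixed $m$ we construct such a partition in which the class of a word is computed by a circuit of size polynomial in $n$. The circuit is correct on all words, and is built by a randomized polynomial-time procedure. This proves the efficient Baranyai assumption of Bourneuf et al., provided the procedure may toss coins. Previously, polynomial-size circuits were not known to exist for any $m\ge3$. The method is to dissect the set of words into pieces of bricks that are grown one dimension at a time.
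\end{abstract}

\section{Introduction}

Let $n=mw$. Baranyai~\cite{Bar} proved that the $w$-subsets of an $n$-set can be arranged in $\binom{n-1}{w-1}$ classes, each of which partitions the $n$-set. This paper is concerned with encoding and decoding such an arrangement. The encoder receives the number of a class and a position in it, and returns a subset. The decoder does the reverse. When $m$ is fixed there are exponentially many subsets, so neither can afford to build the whole arrangement.

For $m=2$ one pairs each set with its complement. Bourneuf, Folwarczn\'y, Hub\'a\v{c}ek, Rosen and Schwartzbach~\cite{BFHRS} needed the case of fixed $m\ge3$ to show that search problems based on the Erd\H{o}s--Ko--Rado theorem are complete for the classes PPP and PWPP. They postulated an efficiently constructible decoding circuit, called this the \emph{efficient Baranyai assumption} \cite[Assumption~4.18]{BFHRS}, and listed its truth as an open problem.

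We show that, for each fixed $m$, encoding and decoding can be done deterministically in time $O(n^C)$, given a seed of polynomial length. The exponent $C$ is absolute. At least $99\%$ of the seeds give an exact Baranyai partition, with no exceptional inputs. So the required circuits exist, and a randomized algorithm finds them in polynomial time. We do not know how to choose the seed deterministically.

Our construction bears some resemblance to the constant weight coder of Tian, Vaishampayan and Sloane~\cite{TVS}. They relate the set of words to a brick by a dissection that adds one dimension at a time. Each step preserves volume and can be undone separately. A brick is useful here because it has an obvious Baranyai partition. Their particular map does not preserve disjointness. We use a random dissection that does, and whose steps preserve volume on average.

Section~\ref{sec:back} reviews earlier work and fixes conventions. The bricks are introduced in Section~\ref{sec:geo}. Section~\ref{sec:alg} contains the construction and the main result, Theorem~\ref{th:main}, and Section~\ref{sec:con} lists what remains open.

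\section{Background and Previous Methods}
\label{sec:back}

A \emph{word} is a $w$-subset of $\Z_n$, where $n=mw$. The \emph{distance} between words $A$ and $B$ is $|A\setminus B|$.

\begin{definition}
A \emph{class} is a set of $m$ pairwise disjoint words. A \emph{resolution} of a family of words is a partition of that family into classes. A \emph{Baranyai partition} is a resolution of the family of all words.
\end{definition}

The proofs of Baranyai~\cite{Bar} and of Brouwer and Schrijver~\cite{BS} add one point at a time, by rounding a flow in a network with a node for every class. For fixed $m$ this takes exponential time. Explicit constructions are known for small weights: the case $w=2$ is classical, $w=3$ is due to Peltesohn~\cite{Pel}, and $w=4$ has been treated by Chee, Etzion, Kiah, Vardy and Wang~\cite{CEKVW}. Enumerative coding~\cite{Cov} ranks and unranks words in polynomial time, but takes no account of classes.

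We borrow several techniques. The plan of absorbers, an almost perfect matching and a reserve comes from design theory (R\"odl~\cite{Rod}, Keevash~\cite{Kee}, Glock et al.~\cite{GKLO}, Delcourt and Postle~\cite{DP}). Relations like our ``squares'' go back to Graver and Jurkat~\cite{GJ}. Lemma~\ref{lem:match} adapts to hypergraphs the matching algorithm of Blikstad, Svensson, Vintan and Wajc~\cite{BSVW}, together with its analysis. Branching processes shared between sets were used for similarity search by Christiani and Pagh~\cite{CP}. Answering queries about a huge object from a seed of limited independence is standard in local computation~\cite{ARVX}.

Besides the Chernoff and Hoeffding bounds we use two inequalities. First, let $S$ be a sum of $M$ indicator functions of independent random variables, each variable influencing at most $k$ of the indicators. Then~\cite{GLSS}
\begin{equation}\label{eq:read}
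\Pr(|S-\mathbb{E}S|\ge\delta M)\le2e^{-2\delta^2M/k}.
\end{equation}
Second, if a martingale $Z$ has steps of size at most $a$, and its conditional variances always sum to at most $\sigma^2$, then~\cite{Fre}
\begin{equation}\label{eq:free}
\Pr(|Z_{\rm end}-Z_0|\ge\delta)\le2\exp\Bigl(-\frac{\delta^2}{2(\sigma^2+a\delta/3)}\Bigr).
\end{equation}

Until Theorem~\ref{th:main} we assume
\begin{equation}\label{eq:range}
m\ge3,\qquad w\ge C_0\log_2n.
\end{equation}
Here $C_0$ is an absolute constant, chosen after all the others. In particular $n$ is large. Implied constants and polynomial bounds do not depend on $m$.

At first the algorithm has access to an exponentially long \emph{table} of random bits, with addresses of polynomial length. Every random choice has its own place in the table, so it comes out the same whenever it is consulted. We treat the choices as exactly distributed. There are $2^{n^{O(1)}}$ of them, so polynomially many bits for each make the total error less than $e^{-n^2}$.

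A statement holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-n^2}$. We shall make at most $4^nn^{O(1)}$ such statements, so they all hold except with probability less than $8^{-n}$. Each stage of the construction is analyzed with the earlier stages fixed.

\section{The Geometric Interpretation}
\label{sec:geo}

An \emph{array} $\phi$ is an $m\times w$ matrix containing every point of $\Z_n$ once, with rows indexed by $\Z_m$. For an \emph{address} $t\in\Z_m^w$, let $\phi(t)$ be the word that takes from column $j$ the point in row $t_j$. Thus $\phi$ embeds the brick $\Z_m^w$ in the set of words. Every line parallel to the main diagonal $\mathbf1=(1,\ldots,1)$ becomes a class.

For example, let $m=3$, $w=2$, with columns $(0,1,2)$ and $(3,4,5)$. The three diagonal lines are
$$\{03,14,25\},\qquad\{04,15,23\},\qquad\{05,13,24\}.$$
The remaining words $01,02,12,34,35,45$ contain no class. So we cannot simply remove whole bricks. We shall take small pieces from many bricks, and each word must be able to find the pieces it lies in.

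\subsection{Growing Bricks One Dimension at a Time}

We define a random tree whose nodes at depth $j$ carry the first $j$ columns of an array. For $1\le k\le w$ put
$$p_k:=\frac1m\prod_{i=1}^{m-1}\Bigl(1-\frac{k-1}{km-i}\Bigr)\ge\frac1m\Bigl(1-\frac1m\Bigr)^{m-1}>\frac1{3m}.$$
A node at depth $w-k$ has $3m$ potential children. Independently, each exists with probability $1/(3mp_k)$ and appends a uniformly random column of unused points. The nodes at depth $w$ are the \emph{leaves}, and they carry arrays. Nodes are named, and ordered, by their paths from the root.

A node \emph{agrees} with a pair $(A,t)$ if, in each of its columns $j$, the point in row $t_j$ is the only point of the word $A$. A leaf $\phi$ agrees precisely when $\phi(t)=A$. A random column preserves agreement at depth $w-k$ with probability $p_k$. Hence an agreeing node has a ${\rm Bin}(3m,1/(3m))$ number of agreeing children. The mean is exactly $1$, for every $A$ and $t$. This is the sense in which each step preserves volume.

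\begin{lemma}\label{lem:tree}
Take $D$ independent trees, where $n^{24}\le D\le n^{O(1)}$. Fix $A$, $t$, and a set $\mathcal B$ consisting of a fraction $\pi$ of the arrays with $\phi(t)=A$. W.o.p., each tree has at most $n^4$ agreeing nodes at each depth, and the number of leaves with array in $\mathcal B$ is within $D^{3/4}$ of $\pi D$.
\end{lemma}

\begin{IEEEproof}
Let $Z_j$ count the agreeing nodes at depth $j$ in one tree. The generating function $g$ of the offspring distribution satisfies $g(1+1/y)\le e^{1/y}\le1+1/(y-1)$ for $y>1$. Iterating from $y=w+1$ gives $\mathbb{E}(1+1/(w+1))^{Z_j}\le2$. So $\Pr(Z_j>n^4)\le2e^{-n^3}$.

By symmetry, and since $\mathbb{E}Z_w=1$, the number of leaves of one tree with array in $\mathcal B$ has mean $\pi$. It is at most $3^n$, so truncating it at $n^4$ changes the mean by at most $2\cdot3^ne^{-n^3}$. By Hoeffding's inequality, the sum of the truncated counts deviates from its mean by $D^{3/4}/2$ with probability at most $2e^{-n^4/2}$.
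\end{IEEEproof}

There are at most $4^n$ pairs $(A,t)$. We may therefore assume that, for all of them, a search from the roots lists the leaves with $\phi(t)=A$ in polynomial time.

\subsection{Rotations}

Random pieces will not fit exactly. To control what is left over, we treat all rotations $A+a$ of a word together. A word is \emph{aperiodic} if its $n$ rotations are distinct, and they then form an \emph{orbit}. We use this term only for aperiodic words. An orbit covers each point $w$ times, just as $w$ classes do. A list of words is \emph{proper} if they are aperiodic and lie in different orbits.

\begin{lemma}\label{lem:rot}
Let $B,B'$ be random words, possibly equal, whose joint distribution is invariant under the permutations of a set $Y\subseteq\Z_n$. Suppose that always $|B\cap Y|=d$. Then
$$\Pr(B=B'+a\mbox{ for some }a\ne0)\le n^4\binom{|Y|}{d}^{-1/4}.$$
\end{lemma}

\begin{IEEEproof}
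Fix $a\ne0$ and let $\theta:=\binom{|Y|}{d}^{1/4}$. Split $Y$ into $Y_1,Y_2,Y_3$ so that no part contains both $x$ and $x-a$. Let $c_i:=\binom{|Y_i|}{|B\cap Y_i|}$. Given $B\setminus Y_i$ and $B'\setminus Y_i$, the set $B\cap Y_i$ is uniform over $c_i$ values, and at most one of them is compatible with $B=B'+a$. So $\Pr(B=B'+a,\ c_i\ge\theta)\le1/\theta$. Of the $\theta^4$ equally likely values of $B\cap Y$, at most $(n+1)^2\theta^3$ have all $c_i<\theta$. Summing over $a$ gives the bound $n(3+(n+1)^2)/\theta\le n^4/\theta$.
\end{IEEEproof}

\section{Algorithms and Proof of Correctness}
\label{sec:alg}

We first resolve the aperiodic words. A sparse set of \emph{spare} orbits will be supplied with absorbers, which can be resolved with or without them. The orbits outside the absorbers are then shared out among pieces of bricks. Each piece resolves its own share, using as many of its spare orbits as it needs. Set
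$$b:=100,\qquad N:=n^{220b},\qquad\rho:=N^{-4},\qquad q:=N^{-20}.$$

\subsection{Absorbers}

We work with formal integer sums of symbols $[S]$, one for each word $S$. A \emph{link} is a difference $[K\cup I]-[K\cup J]$, where $K,I,J$ are disjoint and $1\le|I|=|J|\le2b+1$. A \emph{square} is a difference of two links with the same $I$ and $J$:
\begin{equation}\label{eq:square}
[K\cup I]-[K\cup J]-[K'\cup I]+[K'\cup J].
\end{equation}

For $1\le\tau\le2N^8$ and $0\le\nu\le n^6$, take an independent forest $F_{\tau,\nu}$ of $n^{101b}$ trees. These forests are shared by all orbits. Each orbit $O$ makes $2N^8$ trials. Let $A$ be its lexicographically least word. The $\tau$th trial creates words by the following steps. It is abandoned if a required leaf does not exist, or if $A$ and the words created so far do not form a proper list.

\medskip\noindent\emph{Trial $\tau$ for the orbit $O$:}

1) \emph{Targets.} Let $\phi$ be the first leaf of $F_{\tau,0}$ with $\phi(0)=A$. Fix in advance $w$ distinct addresses $t^1,\ldots,t^w$, each beginning with $\lfloor w/3\rfloor$ zeros followed by $\lfloor w/3\rfloor$ ones. Create the $n$ \emph{targets} $\phi(t^l+i\mathbf1)$. They form $w$ classes.

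2) \emph{Anchors.} Fix in advance a set $\Sigma$ of at most $n^2$ permutations of $\Z_n$ that contains all rotations and is connected under multiplication by transpositions. Fix also a set $\mathcal T$ of at most $n^2$ addresses that contains $0$ and the target addresses and is connected under changes of one coordinate. The \emph{anchors} are the words $\sigma A$ for $\sigma\in\Sigma$ and $\phi(t)$ for $t\in\mathcal T$. They serve only as guides and do not count as created. Any two are joined by a path of at most $2n^2$ anchors, with consecutive anchors at distance $1$.

3) \emph{Links.} Pair the words of $O$ with the targets, and join each pair by a path of anchors. Replace each interior anchor of each path by a newly created word, uniformly random at distance $b$ from it. By telescoping,
\begin{equation}\label{eq:id}
\sum_{S\in O}[S]=\sum_{S\text{ a target}}[S]+\mbox{(a sum of links)}.
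\end{equation}
\emph{Attach} each link to the anchor from which its first word came. Both words of a link will always be within distance $5b$ of its anchor.

4) \emph{Splitting.} A link $[K\cup I]-[K\cup J]$ can be \emph{moved} to an anchor $W$ equal or adjacent to its own, as follows. Let $E:=I\cup J\cup\{0\}$. Form $K'$ from the $w-5b$ least points of $W\setminus E$ and $5b-|I|$ random points outside $W\cup E$. Create $K'\cup I$ and $K'\cup J$. In (\ref{eq:id}), replace the old link by the square (\ref{eq:square}) plus the link $[K'\cup I]-[K'\cup J]$, attached to $W$.

Move every link of Step 3 once, to its own anchor. Choose distinct subsets $I=I_0,I_1,\ldots,I_l=J$ of $E$, each obtained from the preceding one by a transposition $(0\;x)$. This is possible because these transpositions generate all permutations of $E$. Create also the intermediate words $K'\cup I_j$, and split the new link into the \emph{elementary} links $[K'\cup I_j]-[K'\cup I_{j+1}]$.

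5) \emph{Cancelling.} Map each symbol to the incidence vector of its word. Then the orbit and the targets have the same sum, squares vanish, and an elementary link becomes $\pm(e_x-e_0)$ for some $x\ne0$. So for each $x$ the two signs occur equally often. Pair off opposite elementary links, and move the first of each pair along a path to the anchor of the second. Their sum is then a square.

6) \emph{Switches.} Only squares now remain. Let (\ref{eq:square}) be the $\nu$th square, and put $i:=|I|$ and $h:=|K\setminus K'|$. Then $h\le10b+1$. Also $h\ge1$, since different links never consist of the same two words. Take the first leaf $\psi$ of $F_{\tau,\nu}$ such that
\begin{itemize}
\item row $0$ is $K\cup I$;
\item the first $i$ columns have $I$ in row $0$ and $J$ in row $1$;
\item the next $h$ columns have $K\setminus K'$ in row $0$ and $K'\setminus K$ in row $2$.
\end{itemize}
Let $\alpha$ exchange rows $0$ and $1$ in the first $i$ columns. Let $\beta$ exchange rows $0$ and $2$ in the next $h$ columns, and cyclically permute rows $2,\ldots,m-1$ in the last column. The four resulting arrays have rows of the following form.
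$$
\begin{array}{|l|c|c|c|}\hline
 &\mbox{row }0&\mbox{row }1&\mbox{other rows}\\ \hline
\psi&K\cup I&P\cup J&R_2,\ldots,R_{m-1}\\
\psi\alpha\beta&K'\cup J&P\cup I&R'_2,\ldots,R'_{m-1}\\ \hline
\psi\alpha&K\cup J&P\cup I&R_2,\ldots,R_{m-1}\\
\psi\beta&K'\cup I&P\cup J&R'_2,\ldots,R'_{m-1}\\ \hline
\end{array}
$$
Create the $2m-2$ distinct \emph{inner} words $P\cup I$, $P\cup J$, $R_j$, $R'_j$.

\medskip
The family $\mathcal Z$ of words created by a completed trial is an \emph{absorber} for $O$. We record two of its properties.

\emph{Remark 1:} On the right of (\ref{eq:id}), each word of $O$ occurs once, positively, and every other word that is present occurs once with each sign. Steps 4 and 5 preserve this. In the table, the upper two classes cover the inner words and the positive words of the square. The lower two cover the inner words and the negative words. Hence the lower classes of all the switches resolve $\mathcal Z$, while the upper classes and the target classes resolve $\mathcal Z\cup O$.

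Since $\mathcal Z$ is proper, the $n$ rotations of the first resolution resolve the union of the orbits that meet $\mathcal Z$. Replacing the unrotated copy by the second resolution resolves this union together with $O$.

\emph{Remark 2:} A given leaf $\psi$ is used in Step 6 by at most $\Lambda:=n^{111b+7}$ trials, and these can be listed in polynomial time. Indeed, its forest determines $\tau$. Its row $0$ is within distance $5b$ of an anchor $W$, which leaves at most $n^{10b}$ choices for $W$. If $W=\sigma A$ there are at most $n^2$ choices for $A$. If $W=\phi(t)$, Lemma~\ref{lem:tree} leaves at most $n^2\cdot n^4\cdot n^{101b}$ choices for $\phi$, and $A=\phi(0)$.

\begin{lemma}\label{lem:abs}
Let $O$ and $v$ be different orbits. W.o.p., at least $N^8$ trials for $O$ are completed, and at most $n^{-8}N^8$ of them create a word of $v$.
\end{lemma}

\begin{IEEEproof}
Step 3 gives at most $2n^3$ links. Each splits into $O(1)$ elementary links, which are moved at most $2n^2$ times. So there are $O(n^5)$ squares and $O(n^6)$ created words.

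The conditions in Step 6 hold for at least a fraction $n^{-2(i+h)}\ge n^{-25b}$ of the arrays with the given row $0$. By Lemma~\ref{lem:tree}, each required leaf exists w.o.p., since its forest has not been used earlier in the trial.

Words are created in batches: the targets, a single word in Step 3, the words built on one set $K'$, and the inner words of one switch. The words in a batch are distinct. Given the past, their joint distribution is invariant under the permutations of a set $Y$. In the four cases, $Y$ is the complement of $A$, of the anchor, of $W\cup E$, and of $K\cup K'\cup I\cup J$. In each case $|Y|\ge n/2$, and each word meets $Y$ in a fixed number $d$ of points, with $b\le d\le|Y|-b$. Thus $\binom{|Y|}{d}=\Omega(n^{100})$.

A new word therefore lies in a given orbit with probability $O(n^{-99})$. By Lemma~\ref{lem:rot}, it is a nontrivial rotation of a given word of its batch, itself included, with probability $O(n^{-21})$. There are $O(n^{12})$ pairs of words. So a trial is completed with probability at least $3/4$, and meets $v$ with probability at most $n^{-9}$. The trials for $O$ are independent, and Hoeffding's inequality finishes the proof.
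\end{IEEEproof}

Each orbit retains its first $N^8$ absorbers.

\subsection{Choosing the Spare Orbits}

We must set aside disjoint absorbers in such a way that all orbits are almost equally likely to be affected. This requires some padding.

Let $\Gamma$ be the set of the $O(1)$ rearrangements $\alpha$ and $\beta$ that can occur in Step 6. A \emph{slot} is a pair $(\psi,\gamma)$, where $\psi$ is a leaf of some $F_{\tau,\nu}$, $\gamma\in\Gamma$, and the rows of $\psi\gamma$ form a proper list. An absorber \emph{occupies} the slots that give its lower classes. We define two kinds of \emph{items}, each a set of orbits.
\begin{itemize}
\item A retained absorber $\mathcal Z$ for $O$ gives an item with \emph{head} $O$, whose \emph{body} consists of the orbits that meet $\mathcal Z$.
\item A slot occupied by $k$ retained absorbers gives $\Lambda-k$ \emph{dummy} items. Each has no head, and its body consists of the orbits of the $m$ rows of the slot.
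\end{itemize}
Every body has a resolution. For a dummy it consists of the rotations of one class.

Now toss a coin for each item, \emph{selecting} it with probability $N^{-12}$. \emph{Accept} a selected item if it shares no orbit with another selected item. The \emph{status} of an orbit is \emph{spare} if it is the head of an accepted item, \emph{blocked} if it is in the body of one, and \emph{free} otherwise.

\begin{lemma}\label{lem:status}
We may assume that the following hold, with probabilities taken over the coins only.
\begin{enumerate}
\item Each orbit is free with probability $f+O(N^{-5})$, where $f\ge1/2$ does not depend on the orbit.
\item A set $e$ of at most five orbits meets $\mu_e\le10N^9$ items. Its members are all free with probability $1-N^{-12}\mu_e+O(N^{-5})$. They are all spare with probability $(1-O(1/n))\rho^{|e|}$.
\item Each coin influences at most $N^{11}$ statuses, and each status depends on at most $N^{20}$ coins.
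\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The forests contain $D=2N^8(n^6+1)n^{101b}$ trees in all. Fix an aperiodic word $S$, a row number and $\gamma\in\Gamma$. Consider the arrays $\psi$ for which that row of $\psi\gamma$ is $S$. By Lemma~\ref{lem:rot} and (\ref{eq:range}), the rows of $\psi\gamma$ are improper for at most a fraction $m^2n^4\binom{n-w}{w}^{-1/4}\le D^{-1/4}$ of them. By Lemma~\ref{lem:tree}, w.o.p.\ a given orbit meets $(1+O(N^{-2}))nm|\Gamma|D$ slots. We assume this for all orbits.

Each slot accounts for exactly $\Lambda$ items, and an orbit in the body of an item meets just one of that item's slots. So each orbit lies in $(1+O(N^{-2}))\lambda N^8$ bodies, where
$$\lambda:=\Lambda nm|\Gamma|D/N^8=O(n^{212b+15})\le N.$$
It is also the head of exactly $N^8$ items. Thus it lies in at most $2N^9$ items. An item has at most $n^7$ orbits, and so meets at most $N^{10}$ items. This proves 3), and shows that an item is accepted with probability $N^{-12}(1-O(N^{-2}))$. Since accepted items are disjoint, 1) follows with $f:=1-(\lambda+1)\rho$.

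The first two terms of inclusion--exclusion give the probability that all of $e$ is free, because $N^{-12}\mu_e=O(N^{-3})$.

Finally, choose for each member of $e$ in turn an item with that head, avoiding the other heads and the items already chosen. At most $5n^7$ orbits must be avoided, so by Lemma~\ref{lem:abs} there are at least $(1-5/n)N^8$ choices each time. Each resulting tuple is accepted with probability $(1-O(N^{-2}))N^{-12|e|}$. These events are disjoint, and their union is the event that all of $e$ is spare.
\end{IEEEproof}

\subsection{The Pieces}

All pieces have the same shape, which is a set of addresses. Let $s$ be the least prime exceeding $N^{220}$, and let $c$ be an absolute constant such that
\begin{equation}\label{eq:c}
(ms^2)^2n^4\binom{n-w}{c}^{-1/4}\le N^{-5}.
\end{equation}
By (\ref{eq:range}) there are six disjoint blocks $H_1,\ldots,H_6$ of $c\lceil\log_2s\rceil$ columns. Represent $x\in\Z_s$ by the subset $H_i(x)\subseteq H_i$ obtained by repeating each binary digit of $x$ exactly $c$ times.

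Divide the $m$ rows into \emph{groups} of size $3$, $4$ or $5$. Consider a group $g_1,\ldots,g_r$, with subscripts read cyclically. For $x,y\in\Z_s$, let $(i,x,y)$ denote the address that equals $g_{i-1}$ on $H_{i-1}(x)$, equals $g_{i+1}$ on $H_i(y)$, and equals $g_i$ elsewhere. The shape consists of these $ms^2$ addresses, over all groups. Any two differ in at least $c$ places; the unused block $H_6$ ensures this when they belong to different rows.

We regard the addresses of a group as the vertices of a hypergraph with $r$ parts, one for each $i$. Each polynomial $p$ over $\Z_s$ of degree at most $2$ gives the edge
$$\{(i,x_{i-1},x_i):1\le i\le r\},\qquad x_i:=p(i),\quad x_0:=x_r.$$
In any array, the words of an edge partition the points in the rows of the group, since they arise from those rows by exchanges within columns. So one edge from each group makes a class. Each vertex lies in $s$ edges. Two edges share at most one vertex, because two vertices of an edge determine three values of $p$.

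\medskip\noindent\emph{The dissection:}

1) Take a new forest of $N^{20}$ trees. Each leaf for which the $ms^2$ words of the shape form a proper list becomes a \emph{piece}, independently with probability $1/(nms^2)$. We identify the vertices of a piece with the orbits of its words.

2) Each orbit \emph{joins} one of the pieces containing it, chosen uniformly. A vertex of a piece is called free (or spare) if its orbit has that status and has joined this piece.

3) In each piece, \emph{keep} each edge $e$ independently with probability $1-N^{-12}(10N^9-\mu_e)$.

\medskip
Step 3 compensates for correlations between statuses. Given that one address carries a prescribed aperiodic word, Lemma~\ref{lem:rot} and (\ref{eq:c}) show that a random array is improper on the shape with probability at most $N^{-5}$. By Lemma~\ref{lem:tree} and the Chernoff bound, w.o.p.\ an orbit lies in $(1+O(N^{-5}))N^{20}$ pieces. It then joins each with probability $(1+O(N^{-5}))q$.

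\begin{lemma}\label{lem:piece}
Fix a piece and a group of size $r$, and put $L:=s(\rho q)^{r-1}$. W.o.p.\ each part has $(1+O(N^{-5}))fqs^2$ free vertices and at least $\rho qs^2/2$ spare vertices, and every vertex $v$ lies in
\begin{enumerate}
\item $(1+O(N^{-5}))(1-10N^{-3})sq^{r-1}/f$ kept edges whose other vertices are all free;
\item between $L/2$ and $2L$ edges whose other vertices are all spare;
\item at most $5L/\rho$ edges whose other vertices are one free vertex and $r-2$ spare ones.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:status}, an edge is kept and consists of free orbits with probability $1-10N^{-3}+O(N^{-5})$. For all but $N^{31}$ of the edges through $v$, the status of $v$ shares no coin with the other statuses in the edge. For such an edge, we may drop the condition on $v$ by dividing by $f+O(N^{-5})$. The joins are independent of the coins. So the count in 1) has the stated mean. The means of the other counts come directly from Lemma~\ref{lem:status}. In particular, the mean is $(1+o(1))L$ in 2) and at most $(4+o(1))L/\rho$ in 3).

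Each count is a sum of $s$ or $s^2$ indicators that concern disjoint sets of orbits. Apply (\ref{eq:read}) with $k=N^{11}$ and $\delta=N^{-102}$. The failure probability is at most $2\exp(-2N^5)$, and the error is small enough because $(\rho q)^4=N^{-96}$.
\end{IEEEproof}

\subsection{Resolving a Piece}

Consider a hypergraph on a vertex set $V$ whose edges have at most five vertices, any two edges sharing at most one. Suppose all degrees lie in $[(1-\eps)\Delta,\Delta]$, where $\eps\le1/10$ and $\Delta\ge2\eps^{-5}$.

\medskip\noindent\emph{Matching procedure:}

1) Put $x:=(1-2\eps)/\Delta$, and $G_v:=1$ for every vertex $v$.

2) For each edge $e$ in turn, let $y:=x\prod_{v\in e}G_v$, giving up if $y>1/2$. With probability $y$, add $e$ to the matching and set $G_v:=0$ for all $v\in e$. Otherwise divide $G_v$ by $1-y$ for all $v\in e$.

\begin{lemma}\label{lem:match}
Let $U\subseteq V$ with $|U|\le u$. The probability that the procedure gives up, or leaves more than $8\eps u$ vertices of $U$ uncovered, is at most
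$$2|V|\exp(-\eps^{15}\Delta/410)+2\exp(-\eps^7u/110).$$
\end{lemma}

\begin{IEEEproof}
Let
$$Z_v:=x\sum_{e\ni v}\ \prod_{v'\in e\setminus\{v\}}G_{v'},$$
where the term for $e$ is frozen just before $e$ is processed. A step changes at most five terms of $Z_v$, and only one factor in each. That factor is multiplied by a variable of mean $1$ and variance $y/(1-y)$. So $Z_v$ is a martingale, and it starts in $[1-3\eps,1-2\eps]$. Stop the process as soon as some $Z_v$ has moved by more than $\eps$.

While $v$ is uncovered, processing an edge through $v$ decreases $1/G_v$ by the term of that edge in $Z_v$. So $1/G_v$ equals $1$ minus the sum of the frozen terms. Until the process stops we therefore have $G_v\le1/\eps$ and $y\le\eps^{-5}/\Delta\le1/2$.

The steps of $Z_v$ have size at most $a:=5\eps^{-4}/\Delta$, and at most $4\Delta^2$ edges affect it. Its conditional variances sum to at most $4\Delta^2\cdot2a^2\eps^{-5}/\Delta=200\eps^{-13}/\Delta$. By (\ref{eq:free}), the first term in the statement bounds the probability of stopping. If there is no stop, each uncovered vertex ends with $1/G_v=1-Z_v\le4\eps$.

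The stopped martingale $\sum_{v\in U}G_v$ starts at $|U|$. It has steps of size at most $5/\eps$ and is affected by at most $u\Delta$ edges, so its conditional variances sum to at most $50u\eps^{-7}$. By (\ref{eq:free}), the second term bounds the probability that it ends above $2u$. Each uncovered vertex of $U$ contributes at least $1/(4\eps)$ to it, and the lemma follows.
\end{IEEEproof}

Each step magnifies rounding errors by a factor of at most $\eps^{-O(1)}$, so polynomially many digits suffice to run the procedure.

\begin{lemma}\label{lem:resolve}
Suppose a piece satisfies the conclusions of Lemma~\ref{lem:piece} in every group. W.o.p.\ we can find, in polynomial time, disjoint classes of its words that use every free vertex and otherwise use only spare vertices.
\end{lemma}

\begin{IEEEproof}
We treat each group in three stages.

First run the matching procedure on the free vertices and the kept edges among them, with $\eps$ a suitable constant multiple of $N^{-5}$. Here $\Delta\ge N^{140}/2$. Call an edge a \emph{rescue edge} if it consists of one uncovered free vertex and $r-1$ spare vertices. Apply Lemma~\ref{lem:match} to the set of all free vertices. For each spare vertex, apply it also to the free vertices of the edges in part 3) of Lemma~\ref{lem:piece}, with $u=5L/\rho\ge N^{128}$. We find that $O(\eps qs^2)$ free vertices remain uncovered, and that each spare vertex lies in at most $\Delta':=40\eps L/\rho=O(L/N)$ rescue edges.

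Next mark each rescue edge independently with probability $1/(8\Delta')$. An uncovered free vertex $v$ has at least $L/2$ rescue edges, so by the Chernoff bound it has $\Omega(N)$ marked ones. Condition on the marks at $v$. Call a marked edge at $v$ \emph{spoiled} if it shares a spare vertex with another marked edge. This has probability at most $1/2$, and each remaining mark influences at most four edges at $v$. By (\ref{eq:read}), some marked edge at $v$ is unspoiled, except with probability $e^{-\Omega(N)}$. Add one such edge for each $v$. The matching now covers all free vertices and $O(N^{-5}qs^2)$ spare ones. Counting in one part shows that it has $(f+O(N^{-5}))qs^2$ edges.

Finally, make the matchings of all groups equally large by adding $O(N^{-5}qs^2)$ edges of unused spare vertices to each. A group has at least $\rho qs^2L/4$ edges made of spare vertices, and each vertex is in at most $2L$ of them. So one is available as long as fewer than $\rho qs^2/8$ spare vertices have been used. This is ample, since $\rho=N^{-4}$.

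For each $j$, the $j$th edges of the groups together form a class.
\end{IEEEproof}

We call these classes the \emph{base classes} of the piece.

\subsection{Proof of Correctness}

\begin{theorem}\label{th:aper}
Assume (\ref{eq:range}). There is a deterministic polynomial-time algorithm, taking a seed of polynomial length and an aperiodic word, with the following property. For all but a fraction $4^{-n}$ of the seeds, there is a resolution of the aperiodic words such that the algorithm returns the class of every input word.
\end{theorem}

\begin{IEEEproof}
Suppose first that we have the random table. Take all rotations of all base classes. An orbit joins only one piece and has only one word in it. So these classes cover, exactly once, the words of the free orbits and of some spare orbits. For each accepted item, add a resolution of its body. If it has a head that no base class uses, include the head, as in Remark 1. Accepted items are disjoint, so we obtain a resolution of all aperiodic words.

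To find the class of a word we use five routines.
\begin{enumerate}
\item Find the retained absorbers of an orbit, by running its trials.
\item List the items containing an orbit. This is done by listing the slots that meet it and applying Remark 2.
\item Find the status of an orbit, from the coins of those items and of the items that meet them.
\item List the pieces containing an orbit, and find the one it joins.
\item Compute the base classes of a piece.
\end{enumerate}
Each routine makes polynomially many tree searches and calls to earlier routines, so all five run in polynomial time. If the orbit of the input is not blocked, we look for it among the base classes of the piece it joins, and rotate the class found. If it is blocked or is not found, it lies in an accepted item. We then examine the piece joined by the head of that item, if there is a head, to learn which resolution of the item is in use. Halt the algorithm after a suitable polynomial number $Q$ of steps. Except with probability $8^{-n}$, it is correct on all inputs.

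It remains to remove the table. \emph{Test} a word $A$ by running the algorithm on $A$, checking that the output is a class of aperiodic words containing $A$, and checking that each member of the class gives the same output. The outputs form a resolution if and only if every aperiodic word passes. A test reads at most $(m+1)Q$ bits of the table. So it still fails with probability at most $8^{-n}$ if the bits are only $(m+1)Q$-wise independent. Such bits are obtained by taking one bit of each value of a random polynomial of degree less than $(m+1)Q$ over a field with $2^{O(Q)}$ elements. The coefficients form the seed. A union bound over the at most $2^n$ tests completes the proof.
\end{IEEEproof}

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Fix $m\ge3$, and let $n=mw$ for any $w\ge1$. There are a deterministic encoder and decoder that share a seed of $O(n^C)$ bits and run in time $O(n^C)$, where the implied constants may depend on $m$. For at least $99\%$ of the seeds they are mutually inverse bijections between
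$$\Bigl\{1,\ldots,\binom{n-1}{w-1}\Bigr\}\times\{1,\ldots,m\}$$
and the set of all words, and for each $i$ the words that encode $(i,1),\ldots,(i,m)$ form a class.
\end{theorem}

\begin{IEEEproof}
Every word is, for a unique divisor $w'$ of $w$, the preimage of an aperiodic word of weight $w'$ under the map $\Z_n\to\Z_{mw'}$. Preimages of classes are classes. Choose $w_0\ge1$, depending only on $m$, so that $w'\ge C_0\log_2(mw')$ for all $w'>w_0$. Put $w_1:=\gcd(w,w_0!)$.

The words with $w'\mid w_1$ are exactly the preimages of all the words of weight $w_1$ in $\Z_{mw_1}$. They have a resolution by Baranyai's theorem, and since $w_1$ is bounded we can find one in constant time. Every other divisor $w'$ exceeds $w_0$, and we apply Theorem~\ref{th:aper} to it with its own part of the seed. The total failure probability is at most $\sum_{w'\ge2}4^{-3w'}<0.01$.

Each class has exactly one word containing the point $0$. Number the class by the lexicographic rank of that word among the words containing $0$, and order its members by their least points. Ranking and unranking take polynomial time~\cite{Cov}. So encoding and decoding each require finding the class of just one word.
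\end{IEEEproof}

\subsection{Comments on the Algorithm}

Fixing a good seed turns the decoder into the circuit asked for in~\cite{BFHRS}. By relabeling the points we may also prescribe the first class. The reductions in~\cite{BFHRS} that rely on this circuit therefore hold without any assumption, as randomized reductions.

A bad seed need never produce inconsistent answers, since the test in the proof of Theorem~\ref{th:aper} can be run with every query. However, we have no efficient way to certify that a seed is good for all queries.

We fixed $m$ only to handle words of short period. If $w$ is prime, the periodic words form a single class. Theorem~\ref{th:aper} then gives polynomial-time encoding and decoding throughout the range (\ref{eq:range}), where $m$ may be exponential in $w$.

The exponent $C$ is very large, and we have made no attempt to reduce it. The construction is not a practical one.

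\section{Conclusion}
\label{sec:con}

For each fixed ratio $m=n/w$ there is a Baranyai partition whose encoder and decoder have polynomial-size circuits, and these circuits can be built in randomized polynomial time. The construction dissects the set of words into pieces of bricks. Because the bricks are grown by steps that preserve volume on average, every word can find its own pieces. Two questions remain: whether the seed can be chosen deterministically, and whether time polynomial in $w\log n$ is possible for all $n$ divisible by $w$.

\end{document}
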